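\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Halo}{\mathsf{Halo}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\rate}{\mathsf{rate}}
\newcommand{\own}{\mathsf{own}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}

\title{A Tight Logarithmic Approximation Algorithm for $k$-Connected Directed Steiner Tree on Quasi-Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-Connected Directed Steiner Tree problem ($k$-DST) asks for a cheapest subgraph of a directed graph that contains $k$ edge-disjoint paths from a root to each of $q$ terminals. On quasi-bipartite graphs, the best known approximation ratio is $O(\log k\log q)$ [Chan et al., APPROX'20; Nutov, CSR'21], while the Set Cover problem gives a lower bound of $(1-o(1))\ln q$.

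We remove the factor $\log k$. We give a deterministic polynomial-time algorithm whose ratio, relative to the standard cut-based LP, is
\[
\ln q+O\bigl(\log^{4/5}q+\log\min\{k,q\}\bigr).
\]
This is $O(\log q)$ for every $k$, which is optimal up to a constant factor unless $\mathrm{P}=\mathrm{NP}$. For $k=q^{o(1)}$ it is $(1+o(1))\ln q$, so the leading constant is optimal as well; even for $k=1$, this improves the previous constant $2$. Only the edges of positive cost need to be quasi-bipartite. The main ingredient is a primal-dual procedure that makes progress on all levels of deficiency at once, at the price of a single connectivity augmentation step.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Survivable network design asks for a cheap network that stays connected when some of its links fail. In undirected graphs, arbitrary edge-connectivity requirements can be met within a factor $2$ of the optimum \cite{Jain}. Directed graphs are much harder. Even when all the paths start at one root, the problem is at least as hard to approximate as Label Cover \cite{CLNV}. It is therefore natural to ask on which classes of directed graphs fault tolerance is affordable.

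This paper studies the \emph{$k$-Connected Directed Steiner Tree} problem ($k$-DST). The input is a directed graph with non-negative edge costs, a root $r$, a set $T$ of $q$ terminals and an integer $k$. A solution is a subgraph with $k$ edge-disjoint $r,t$-paths for each $t\in T$, and its cost is to be minimized. We consider \emph{quasi-bipartite} instances, in which every edge has an end in $T\cup\{r\}$. They contain the Set Cover problem, so a ratio of about $\ln q$ is the best one can hope for.

Chan, Laekhanukit, Wei and Zhang \cite{CLWZ} gave an $O(\log k\log q)$-approximation algorithm for these instances. Nutov \cite{Nutov} gave a combinatorial algorithm with ratio $4(1+\ln q)\sum_{i=1}^k1/i$, which requires only the positive-cost edges to have an end in $T\cup\{r\}$. Both algorithms raise the connectivity one unit at a time. Each step loses a Set Cover factor $\log q$, and the steps add up to a harmonic sum. We show that neither this product nor any other dependence on $k$ is necessary.

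\subsection{Related Works}

For $k=1$ and general graphs, the Directed Steiner Tree problem has an $O(q^{\epsilon})$-approximation in polynomial time \cite{Charikar} and an $O(\log^2q/\log\log q)$-approximation in quasi-polynomial time \cite{GLL}. The case $k=2$ was treated by Grandoni and Laekhanukit \cite{GL}. Frank \cite{Frank} solved $k$-DST exactly when every positive-cost edge has its head in $T$.

For $k=1$ and quasi-bipartite graphs, Hibi and Fujito \cite{HF} gave a logarithmic approximation. Friggstad, K\"onemann and Shadravan \cite{FKS} obtained the ratio $2\sum_{i=1}^q1/i$ relative to the LP by growing moats around terminals. As in the spider method of Klein and Ravi \cite{KR}, the factor $2$ arises because joining $j$ components reduces their number by only $j-1$.

Friggstad and Mousavi \cite{FM} obtained a constant ratio for $k=1$ on quasi-bipartite minor-free graphs. They keep two separate accounts for an edge, according to whether it would expand a moat or kill it. Both of our subroutines borrow this separation, and Lemma~\ref{lem:count} is an analogue of their count of expansion edges. We also use Halo-families \cite{KN,FL,CLWZ,Nutov}, LP-scaling \cite{GGPSTW}, and reverse deletion with witness sets \cite{WGMV}.

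Recently, Belgi and Nutov \cite{BN} removed the harmonic sum for the $k$-node-connected spanning subgraph problem. Their method uses the fact that one edge suffices to cover a deficient node cut, which is not true of edge cuts. Our approach is different.

\subsection{Technical Difficulties}

\begin{itemize}
\item \textbf{Progress on one level says little about the next.}
After the sets of largest deficiency have been covered, the next level may again have $q$ cores. We give each terminal a \emph{label} that bounds the deficiency of the sets it is responsible for. The potential is exponential in the labels, and one round lowers labels on all levels together.

\item \textbf{Halo-sets of different levels share edges.}
On a single level, the Halo-sets have no common terminals, so each edge is charged by at most one of them. Across levels they are nested, and a separate charge on each level would bring back the factor that we want to remove. We let all levels pay into one account per edge. The nesting and the geometric weights then control the cost.

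\item \textbf{The requirement $k$ may be huge.}
The ideas above lead to the ratio $O(\log q+\log k)$. To remove the second term, we show that each unit of the LP solution is needed on only $O(\log q)$ of the $\log k$ scales of deficiency.

\item \textbf{The leading constant.}
To reach $\ln q$, we must avoid both the factor $2$ of the spider method and a new payment for the moats in each of $\log q$ phases. A second subroutine buys shared edges greedily with no loss, and pays for the moats once over many phases.
\end{itemize}

\subsection{Our Result}

\begin{theorem}
\label{thm:main}
Consider an instance of $k$-DST with $q\ge2$ terminals in which every edge of positive cost has an end in $T\cup\{r\}$. There is a deterministic polynomial-time algorithm that finds a feasible solution of cost at most
\[
\Bigl(\ln q+O\bigl(\log^{4/5}q+\log\min\{k,q\}\bigr)\Bigr)\cdot\LP,
\]
where $\LP$ is the optimal value of the standard cut-based relaxation. The hidden constant is absolute.
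\end{theorem}

\begin{corollary}
On quasi-bipartite graphs, the approximation ratio of $k$-DST and the integrality gap of its standard LP are $O(\log q)$ for all $k$, and at most $(1+o(1))\ln q$ for $k=q^{o(1)}$.
\end{corollary}

Both bounds are tight. Given a Set Cover instance with $q$ elements, make each element a terminal and each set a Steiner vertex. Join $r$ to each set at the cost of that set, and join each set to its elements at cost zero. Add $k-1$ further Steiner vertices, each with zero-cost edges from $r$ and to all terminals. The feasible solutions correspond to the set covers, and every fractional set cover gives an LP solution of the same cost. So the integrality gap $(1-o(1))\ln q$ of Set Cover (see \cite{FKS}) carries over for every $k$. The NP-hardness of approximating Set Cover within $(1-\epsilon)\ln q$ \cite{DS} carries over for every $k$ polynomially bounded in $q$.

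\section{Preliminaries}
\label{sec:prelim}

\subsection{Problem Definitions}

Let $G=(V,E)$ be the input graph, with rational costs $c_e\ge0$. Parallel edges are allowed. We assume that the instance is feasible, so $k\le|E|$, and we discard the edges whose head is $r$. An edge \emph{enters} a set $A$ if its head is in $A$ and its tail is not. An edge set \emph{covers} a family of sets if every member is entered by one of its edges. We write $c(J)=\sum_{e\in J}c_e$, and $z(J)=\sum_{e\in J}z_e$ for a vector $z$.

The algorithm maintains a partial solution $I$, which initially consists of the zero-cost edges. Let $E_+=E\setminus I$, and let $\delta(A)$ be the set of edges of $E_+$ entering $A$. Our subroutines choose edges only from $E_+$.

The \emph{anchor} $a(e)$ of an edge $e\in E_+$ is its head if the head is a terminal, and its tail otherwise. The hypothesis of Theorem~\ref{thm:main} says that
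\[
a(e)\in T\cup\{r\}\qquad\text{for all }e\in E_+.
\]
We will often use the following observation: if $e$ enters $A$ and $a(e)\notin A$, then $a(e)$ is the tail of $e$.

\subsection{Deficiency, Labels and Halo-families}

Let $\cU=\{A\subseteq V\setminus\{r\}:A\cap T\ne\emptyset\}$. The \emph{deficiency} of $A\in\cU$ is $f(A)=k-\deg^{in}_I(A)$. By Menger's theorem, $I$ is feasible if and only if $f(A)\le0$ for all $A\in\cU$.

Fix an integer $b\ge0$, called the \emph{floor}. A \emph{labeling} gives each terminal $t$ an integer label $d_t\ge b$, and $t$ is \emph{active} if $d_t>b$. The \emph{level} of $A\in\cU$ is
\[
d(A)=\max_{t\in A\cap T}d_t,
\]
and the terminals attaining this maximum are the \emph{guards} of $A$. The labeling is \emph{valid} for $I$ if $f(A)\le d(A)$ for all $A\in\cU$. In a valid labeling, a set $A$ is \emph{tight} if $f(A)=d(A)>b$. If a valid labeling has no active terminal, then all deficiencies are at most $b$.

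For an active terminal $t$, the \emph{Halo-family} $\Halo(t)$ consists of the tight sets whose only guard is $t$. The \emph{Halo-set} $H(t)$ is their union. Both may be empty.

A family $\cF\subseteq\cU$ is \emph{$T$-intersecting} if $A\cap B$ and $A\cup B$ belong to $\cF$ whenever $A,B\in\cF$ share a terminal. In such a family, the members containing a given terminal, if there are any, include a smallest and a largest one. The members not entered by a given edge set again form a $T$-intersecting family.

\subsection{LP-relaxations}

The standard relaxation is
\[
\LP=\min\Bigl\{\sum_{e\in E}c_ex_e\ :\ x(\delta^{in}_G(A))\ge k\ \ \forall A\in\cU,\quad 0\le x\le1\Bigr\}.
\]
We solve it once and fix an optimal solution $x$. Since $x\le1$, at every moment of the algorithm we have
\begin{equation}
\label{eq:residual}
x(\delta(A))\ge f(A)\qquad\text{for all }A\in\cU.
\end{equation}
A \emph{fractional cover} of a family is a vector $z\ge0$ on $E_+$ with $z(\delta(A))\ge1$ for every member $A$. Its cost is $\sum_ec_ez_e$.

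\section{Properties of Tight Sets}
\label{sec:structure}

Throughout this section, $d$ is a valid labeling. The first lemma is the usual uncrossing property, extended to sets of different deficiencies.

\begin{lemma}[Uncrossing Across Levels]
\label{lem:uncross}
Let $A,B$ be tight sets with a common terminal and $d(A)\ge d(B)$. Then $A\cup B$ is tight of level $d(A)$, and $A\cap B$ is tight of level $d(B)$.
\end{lemma}
\begin{proof}
By the submodularity of the in-degree and the validity of $d$,
\[
d(A)+d(B)=f(A)+f(B)\le f(A\cup B)+f(A\cap B)\le d(A\cup B)+d(A\cap B).
\]
Since $d(A\cup B)=d(A)$ and $d(A\cap B)\le d(B)$, equality holds throughout.
\end{proof}

In particular, each Halo-family is closed under union and intersection, so $H(t)\in\Halo(t)$ unless $\Halo(t)$ is empty. Next we describe how different Halo-families meet.

\begin{lemma}[Halo-families are Nested]
\label{lem:nested}
Let $s\ne t$ be active terminals with $d_s\le d_t$. If $A\in\Halo(t)$ and $B\in\Halo(s)$ share a terminal, then
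\[
s\in A,\qquad d_s<d_t,\qquad A\cap B\in\Halo(s),\qquad A\cup B\in\Halo(t).
\]
Consequently, the Halo-sets containing a given terminal have distinct levels and increase with the level. Moreover, any union of Halo-families is $T$-intersecting.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:uncross}, $A\cap B$ is tight of level $d_s$. The only terminal of $B$ with this label is $s$, so $s\in A$ and $A\cap B\in\Halo(s)$. As $t$ is the only guard of $A$, we get $d_s<d_t$. Hence $t$ is the only guard of the tight set $A\cup B$. Taking $A=H(t)$ and $B=H(s)$ gives $H(s)\subseteq H(t)$.
\end{proof}

The next lemma is how the algorithm makes progress.

\begin{lemma}[Lowering Labels]
\label{lem:lower}
Let $J\subseteq E_+$ and let $S$ be a set of active terminals. Suppose that every tight set is entered by $J$ or has a guard in $S$. Then decreasing by one the label of every active terminal outside $S$ gives a valid labeling for $I\cup J$.
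\end{lemma}
\begin{proof}
The level of a set $A$ is unchanged if $d(A)=b$ or if $A$ has a guard in $S$. In all other cases the level drops by at most one, and $A$ is either not tight or entered by $J$. So its new deficiency is at most $d(A)-1$.
\end{proof}

Both subroutines end with \emph{reverse deletion}. Here we have a family $\cR$, an ordered list $F$ of edges, and an edge set $P$ such that $F\cup P$ covers $\cR$. We scan $F$ from last to first and delete an edge from $F$ whenever the remaining list, together with $P$, still covers $\cR$. Let $J$ be the set of edges that stay in the list. Each $g\in J$ has a \emph{witness}: a set $W_g\in\cR$ that is entered by $g$, but by no edge of $P$, no other edge of $J$, and no edge preceding $g$ in the original list.

\begin{lemma}[Two Witnesses]
\label{lem:witness}
Let an edge set $L$ cover a $T$-intersecting family $\cF$. Let $W,W'\in\cF$ share a terminal, and let $g\ne g'$ be the only edges of $L$ entering $W$ and $W'$, respectively. Then, after exchanging $(W,g)$ with $(W',g')$ if necessary,
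\begin{itemize}
\item[(i)] $g$ is the only edge of $L$ entering $W\cap W'$;
\item[(ii)] the tail of $g$ is in $W'$;
\item[(iii)] the head of $g'$ is not in $W$.
\end{itemize}
\end{lemma}
\begin{proof}
Both $W\cap W'$ and $W\cup W'$ are entered by $L$. An edge entering one of them enters $W$ or $W'$, so it is $g$ or $g'$. An edge entering both of them would enter both $W$ and $W'$, which is impossible. So we may assume that only $g$ enters the intersection and only $g'$ enters the union. The head of $g$ is in $W'$ and $g$ does not enter $W'$, which gives (ii). The tail of $g'$ is outside $W$ and $g'$ does not enter $W$, which gives (iii).
\end{proof}

\paragraph*{Computing tight sets.}
Fix a terminal $u$ and a level $\ell>b$. Consider the sets that contain $u$ and avoid both $r$ and all terminals of label greater than $\ell$. By validity, each has in-degree at least $k-\ell$ in $I$. Those of in-degree exactly $k-\ell$ are the tight sets of level $\ell$ containing $u$. So one maximum-flow computation decides whether such sets exist and finds the smallest and the largest. We can also require them to avoid further terminals, by merging these into the source, and not to be entered by a given edge set, by adding it to $I$. All the operations on tight sets below are of this kind.

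\section{Our Algorithm and Its Overview}
\label{sec:overview}

The algorithm works in rounds. A round buys some edges and lowers some labels, so that a potential decreases. There are two kinds of rounds, described by the following lemmas. We prove them in Sections~\ref{sec:coarse} and~\ref{sec:fine}. In both, we are given a valid labeling with at least one active terminal, and a number $\beta$ such that the tight sets have a fractional cover of cost at most $\beta$.

\begin{lemma}[Coarse Round]
\label{lem:coarse}
Let $\Psi=\sum_{t\text{ active}}2^{d_t-b}$. In polynomial time we can add to $I$ edges of cost at most $24\beta$ and find a new valid labeling, with no label increased, whose potential is at most $7\Psi/8$.
\end{lemma}

\begin{lemma}[Fine Round]
\label{lem:fine}
Suppose that $b=0$ and that all labels are at most $K$. Let $\lambda\ge4$ be an integer, let $0<\epsilon<1$, and let $\Psi=\sum_{t\text{ active}}\lambda^{d_t}$. In polynomial time we can add to $I$ edges of cost at most
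\[
\Bigl(\frac{1+\ln\lambda}{1-\epsilon}+\frac{3K}{\epsilon}\Bigr)\beta
\]
and find a new valid labeling, with no label increased, whose potential is at most $2\Psi/\lambda$.
\end{lemma}

The cost of a coarse round does not depend on the number of levels. A fine round can afford only a few levels, but for large $\lambda$ it pays about $\beta$ for each unit of decrease in $\ln\Psi$.

\subsection{The Algorithm}

Let $K$ be the smallest power of two that is at least $\max\{2,(\ln q)^{1/5}\}$, and put
\[
\lambda=2^{K^3},\qquad \epsilon=1/K,\qquad B=\{b:\ b\text{ is a power of two and }K\le b<k\}.
\]
The numbers $\beta_b$ are defined in the next subsection.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1: $k$-DST on quasi-bipartite graphs}
\begin{enumerate}
\item Let $I$ be the set of zero-cost edges, and compute $x$.
\item For each $b\in B$, in decreasing order: set the floor to $b$ and all labels to $2b$. Run coarse rounds with $\beta=\beta_b$ until no terminal is active.
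\item Set the floor to $0$ and all labels to $K$. Run fine rounds with $\beta=\LP$ until no terminal is active.
\item Return $I$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{LP-Scaling with Windows}

With floor $b\ge1$, every tight set has deficiency greater than $b$. By \eqref{eq:residual}, $x/b$ is then a fractional cover of the tight sets. This is the usual LP-scaling, and it would give the ratio $O(\log q+\log k)$. For large $k$ we need a cheaper cover.

Order the positive-cost edges of $G$ by non-increasing cost. Place them consecutively on $[0,\infty)$, giving $e$ a half-open interval of length $x_e$. Let $\varphi(\mu)$ be the cost of the edge whose interval contains $\mu$, and let $\varphi(\mu)=0$ if there is none. Then $\varphi$ is non-increasing and $\int_0^\infty\varphi=\LP$. Put $Q=3q^2$ and
\[
\beta_b=\min\Bigl\{\frac{\LP}{b},\ \ \frac2b\int_{b/2}^{bQ}\varphi(\mu)\,d\mu+Q\,\varphi(bQ)\Bigr\}.
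\]

\begin{lemma}[Windows]
\label{lem:window}
For any $I$ and any valid labeling with floor $b\ge1$, the tight sets have a fractional cover of cost at most $\beta_b$. Moreover,
\[
\sum_{b\in B}\beta_b\le\frac{2\,\LP}{K}\qquad\text{and}\qquad\sum_{b\in B}b\,\beta_b=O(\log\min\{k,q\})\cdot\LP .
\]
\end{lemma}
\begin{proof}
We have already seen the cover of cost at most $\LP/b$. For the second bound, let $x'_e$ be the length of the part of the interval of $e$ that lies in $[b/2,\infty)$. Passing from $x$ to $x'$ removes a total of at most $b/2$. So $z^0=2x'/b$, restricted to $E_+$, is a fractional cover of the tight sets.

Fix a terminal $t$. The tight sets containing $t$ are closed under union and intersection. Let $z^t\le z^0$ be a coordinatewise minimal fractional cover of these sets. Each edge $e$ with $z^t_e>0$ enters one of them, say $A_e$, with $z^t(\delta(A_e))=1$. By submodularity, the sets with this equality are closed under union and intersection.

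Consider the edges in the support of $z^t$ that have a given head. They all enter the intersection of their sets $A_e$, so their total value is at most $1$. Likewise, the edges with a given tail all enter the union of their sets $A_e$, and their total value is at most $1$. Every edge of $E_+$ has its head in $T$ or its tail in $T\cup\{r\}$. Hence $z^t(E_+)\le2q+1$.

Let $z$ be the coordinatewise maximum of the vectors $z^t$. It is a fractional cover of all tight sets, with $z\le z^0$ and $z(E_+)\le q(2q+1)\le Q$. The edges whose intervals lie in $[0,bQ)$ contribute at most $\frac2b\int_{b/2}^{bQ}\varphi$ to its cost. Every other edge in its support costs at most $\varphi(bQ)$. This proves the first claim.

The bound $\beta_b\le\LP/b$ gives $\sum_b\beta_b\le2\,\LP/K$ and $\sum_bb\beta_b\le\LP\cdot\log_2k$. Also, each $\mu$ lies in $[b/2,bQ]$ for at most $1+\log_2(2Q)$ powers of two $b$, and $bQ\,\varphi(bQ)\le2\int_{bQ/2}^{bQ}\varphi$. Therefore
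\[
\sum_{b\in B}b\beta_b\le\bigl(2(1+\log_2(2Q))+2\bigr)\LP=O(\log q)\cdot\LP.\qedhere
\]
\end{proof}

\subsection{Correctness and Overall Analysis}

We now derive Theorem~\ref{thm:main} from Lemmas~\ref{lem:coarse}, \ref{lem:fine} and~\ref{lem:window}.

When the stage with floor $b\in B$ begins, all deficiencies are at most $2b$. For the first stage this holds because $k\le2b$, and for the others it follows from the preceding stage. So the initial labeling is valid. In the same way, all deficiencies are at most $K$ when Step~3 begins. In that step, $x$ is a fractional cover of the tight sets by \eqref{eq:residual}. At its end all deficiencies are at most $0$, so $I$ is feasible.

The stage with floor $b$ starts with potential $q2^b$, and a nonzero potential is at least $2$. So the stage has $O(b+\log q)$ rounds. By Lemma~\ref{lem:window}, Step~2 costs
\[
\sum_{b\in B}O(b+\log q)\,\beta_b=O\Bigl(\log\min\{k,q\}+\frac{\log q}{K}\Bigr)\cdot\LP .
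\]

Let $\Lambda=\ln\lambda=K^3\ln2$. Step~3 starts with potential $q\lambda^K$, and a nonzero potential is at least $\lambda$. Hence it has at most $(\ln q+K\Lambda)/(\Lambda-\ln2)$ rounds. Each costs at most
\[
\Bigl(\frac{1+\Lambda}{1-1/K}+3K^2\Bigr)\LP=\bigl(1+O(1/K)\bigr)\Lambda\cdot\LP .
\]
So Step~3 costs at most
\[
\bigl(1+O(1/K)\bigr)(\ln q+K\Lambda)\cdot\LP=\Bigl(\ln q+O\Bigl(\frac{\log q}{K}+K^4\Bigr)\Bigr)\cdot\LP .
\]
Since $K=\Theta(\log^{1/5}q)$, the two bounds add up to the one in Theorem~\ref{thm:main}. The number of rounds is polynomial because $k\le|E|$. This completes the proof.

\section{Covering Halo-Families on All Levels}
\label{sec:coarse}

This section proves Lemma~\ref{lem:coarse}. If there is no tight set, we lower all active labels by Lemma~\ref{lem:lower}. So assume that there is one; then $\beta>0$. Give each active terminal the weight $w_t=2^{d_t-b}$ and the \emph{budget} $pw_t$, where $p=4\beta/\Psi$.

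\subsection{The Algorithm}

We maintain variables $y_M$, initially zero, a list $F$ and a set $P$, both initially empty. Every edge has a \emph{load}, initially zero.

\paragraph*{Step 1: growing moats.}
The active terminals take turns in non-decreasing order of label. In the turn of $t$, repeat the following while its budget is not used up and some member of $\Halo(t)$ is not entered by $F$.

Let $M$ be the smallest such member; we call it a \emph{moat} of $t$. Raise $y_M$, deducting the increase from the budget of $t$. The moat \emph{pays} the same amount into the load of every edge $e\in\delta(M)$ with $a(e)\in H(t)$. Stop raising when the budget is used up or the load of one of these edges $e$ equals $c_e$. In the latter case, append $e$ to $F$. Increases of zero are allowed.

Let $F_t$ be the list at the end of the turn of $t$. If $F_t$ covers $\Halo(t)$, then $t$ is \emph{served}. Otherwise $t$ is \emph{open}, and the values $y_M$ of its moats sum to exactly $pw_t$. No load ever exceeds the cost of its edge.

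\paragraph*{Step 2: buying shared edges.}
An open terminal $t$ makes an \emph{offer} to each edge $e$ with $a(e)\notin H(t)$. The offer is the sum of $y_M$ over the moats of $t$ entered by $e$. While some edge $e$ has offers totalling at least $c_e$ from the terminals that are still open, add $e$ to $P$. All open terminals that made a positive offer to $e$ become served.

\paragraph*{Step 3: pruning.}
Let $Z$ be the set of served terminals, and let $\cR=\bigcup_{t\in Z}\Halo(t)$. We show below that $F\cup P$ covers $\cR$. Apply reverse deletion to $F$ to obtain $J$, and buy $J\cup P$.

\paragraph*{Step 4: lowering labels.}
Let $S$ be the set of all active terminals. Remove served terminals from $S$ one at a time, for as long as this is possible while every tight set not entered by $J\cup P$ keeps a guard in $S$. Then apply Lemma~\ref{lem:lower}.

\medskip
Each iteration of Step~1 appends an edge or ends a turn. All values $y_M$ are integer combinations of edge costs and budgets. So the round takes polynomial time.

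\subsection{Partial Covering}

\begin{lemma}
\label{lem:served}
For every $t\in Z$, the set $F_t\cup P$ covers $\Halo(t)$. Moreover, $c(P)\le p\Psi$ and $w(Z)\ge\Psi/2$.
\end{lemma}
\begin{proof}
Suppose that $t$ became served when $e$ was added to $P$. The head of $e$ lies in a moat of $t$, and hence in $H(t)$. So $a(e)$ is the tail of $e$, and it lies outside $H(t)$. A member of $\Halo(t)$ not entered by $F_t$ contains all the moats of $t$, so $e$ enters it. This proves the first claim.

The cost of $e$ is at most the total budget of the terminals that it makes served. Thus $c(P)\le p\Psi$.

Let $O$ be the set of terminals that are open at the end. For an edge $e$, sum $y_M$ over the moats of terminals in $O$ that are entered by $e$. Each term is part of the load of $e$ or part of an offer to $e$, so the sum is at most $2c_e$. If $z$ is a fractional cover of the tight sets of cost at most $\beta$, then
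\[
p\,w(O)=\sum_{M\text{ moat of }O}y_M\le\sum_{M\text{ moat of }O}y_M\,z(\delta(M))\le\sum_e2c_ez_e\le2\beta=p\Psi/2.\qedhere
\]
\end{proof}

\begin{lemma}
The new potential is at most $7\Psi/8$.
\end{lemma}
\begin{proof}
At the end of Step~4, each $t\in Z\cap S$ is the only guard in $S$ of some tight set $A_t$ not entered by $J\cup P$. As $\Halo(t)$ is covered, $A_t$ has a second guard $t'$. Then $t'\in Z\setminus S$ and $w_{t'}=w_t$.

The map $t\mapsto t'$ is injective. Indeed, suppose that $t_1'=t_2'$. By Lemma~\ref{lem:uncross}, $A_{t_1}\cap A_{t_2}$ is a tight set of the same level, and it is not entered by $J\cup P$. It has a guard in $S$, which must equal both $t_1$ and $t_2$.

So $w(Z\setminus S)\ge w(Z)/2\ge\Psi/4$. Each terminal in $Z\setminus S$ loses at least half of its weight.
\end{proof}

\subsection{Cost Analysis}

The next lemma is where the nesting and the geometric weights are used. Together with Lemma~\ref{lem:served}, it gives $c(J\cup P)\le6p\Psi=24\beta$ and completes the proof of Lemma~\ref{lem:coarse}.

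\begin{lemma}
\label{lem:charge}
$c(J)\le5p\Psi$.
\end{lemma}
\begin{proof}
The family $\cR$ is $T$-intersecting by Lemma~\ref{lem:nested}. So Lemma~\ref{lem:witness}, with $L=J\cup P$, applies to any two witnesses that share a terminal.

For $g\in J$, let $t_g\in Z$ be the terminal with $W_g\in\Halo(t_g)$. By Lemma~\ref{lem:served}, some edge of $F_{t_g}\cup P$ enters $W_g$. This edge is not in $P$ and does not precede $g$, so $g\in F_{t_g}$. Consequently, every terminal $s$ whose moats paid for $g$ satisfies $d_s\le d_{t_g}$.

The cost of $g$ is the sum of the payments made to it. Call a payment by a moat of $s$ \emph{direct} if $s\in W_g$, and \emph{indirect} otherwise.

\medskip\noindent\emph{Direct payments.}
Suppose that a moat $M$ of $s$ pays directly for $g$. Then $M\cap W_g\in\Halo(s)$, by Lemma~\ref{lem:nested} or because $s=t_g$. When $M$ was raised, all edges in $F$ preceded $g$. None of them entered $M$ or $W_g$, so none entered $M\cap W_g$. The minimality of $M$ gives $M\subseteq W_g$.

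If $M$ paid directly for two edges $g,g'\in J$, then both heads and the terminal $s$ would lie in $W_g\cap W_{g'}$. This contradicts Lemma~\ref{lem:witness}(iii). So the direct payments total at most $\sum_My_M\le p\Psi$.

\medskip\noindent\emph{Indirect payments.}
By Lemma~\ref{lem:nested}, for every active terminal $s$,
\begin{equation}
\label{eq:miss}
d_s\le d_{t_g}\ \text{ and }\ s\notin W_g\quad\Longrightarrow\quad H(s)\cap W_g\cap T=\emptyset .
\end{equation}
Suppose that $g$ receives an indirect payment from $s$. Its anchor $u=a(g)$ is a terminal in $H(s)$. By \eqref{eq:miss} we have $u\notin W_g$, so $u$ is the tail of $g$.

Among the active terminals $s$ with
\[
u\in H(s),\qquad d_s\le d_{t_g},\qquad s\notin W_g,
\]
let $s_g$ have the largest label. These terminals have distinct labels by Lemma~\ref{lem:nested}, and each pays at most its budget for $g$. So the indirect payments to $g$ total at most $2pw_{s_g}$. We charge this amount in one of two ways.

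\emph{Case 1: $u\notin H(t_g)$.} Charge $t_g$, noting that $w_{s_g}\le w_{t_g}$. Suppose that two edges charge the same terminal $t$ in this way. Their witnesses both contain $t$ and lie in $H(t)$, while both tails lie outside $H(t)$. This contradicts Lemma~\ref{lem:witness}(ii).

\emph{Case 2: $u\in H(t_g)$.} Charge $s=s_g$. By Lemma~\ref{lem:nested}, $d_s<d_{t_g}$ and $H(s)\subseteq H(t_g)$. Let $\pi(s)$ be the terminal of smallest label among those $t$ with $d_t>d_s$ and $H(s)\subseteq H(t)$. It is unique and depends only on $s$. We have $u\in H(\pi(s))$ and $d_s<d_{\pi(s)}\le d_{t_g}$, so the choice of $s_g$ implies that $\pi(s)\in W_g$.

Suppose that two edges charge the same $s$ in this way. Their witnesses share the terminal $\pi(s)$. Both tails are terminals of $H(s)$, so by \eqref{eq:miss} neither tail lies in either witness. This again contradicts Lemma~\ref{lem:witness}(ii).

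Thus each terminal $t$ is charged at most $2pw_t$ in each of the two cases. The indirect payments total at most $4p\Psi$.
\end{proof}

\section{Reaching the Optimal Constant}
\label{sec:fine}

This section proves Lemma~\ref{lem:fine}. As before, we may assume that a tight set exists, so that $\beta>0$. Let $w_t=\lambda^{d_t}$, and fix a fractional cover $z$ of the tight sets of cost at most $\beta$. The vector $z$ is used only in the analysis. The labels, and hence the tight sets, stay fixed until the end of the round.

\subsection{The Algorithm}

We maintain a set $S$ of terminals, initially all the active ones, and an edge set $P$, initially empty. For each level $\ell\in\{1,\dots,K\}$ we keep a list $F_\ell$, initially empty, and every edge has a \emph{level-$\ell$ load}, initially zero.

A tight set of level $\ell$ is \emph{exposed} if it is not entered by $F_\ell\cup P$. The exposed sets of one level form a $T$-intersecting family. We maintain the invariant
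\begin{equation}
\label{eq:inv}
\text{every exposed set has a guard in $S$.}
\end{equation}

An iteration begins by removing terminals from $S$ until $S$ is minimal subject to \eqref{eq:inv}. If now $w(S)\le\Psi/\lambda$, the iterations stop. Otherwise we make the following definitions.

\paragraph*{Moats and owners.}
By minimality, each $t\in S$ is the only guard in $S$ of some exposed set. Its \emph{moat} $M_t$ is the smallest exposed set of level $d_t$ containing $t$. Then $t$ is the only guard of $M_t$ in $S$.

If a terminal $u$ lies in an exposed set of level $\ell$, take the smallest such set and let $\own_\ell(u)$ be one of its guards in $S$. In all other cases, including $u=r$, the owner is undefined. Two facts follow at once.
\begin{itemize}
\item[(O1)] An exposed set of level $\ell$ that contains a terminal $u$ also contains $\own_\ell(u)$.
\item[(O2)] If $u\in M_t$ is a terminal, then $\own_{d_t}(u)=t$.
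\end{itemize}

Let $t\in S$ and $e\in\delta(M_t)$. We say that $t$ \emph{pays for} $e$ if $\own_{d_t}(a(e))=t$, and that $e$ \emph{releases} $t$ otherwise. On each level, at most one terminal pays for $e$. Let $\rate(e)$ be the total weight of the terminals that pay for $e$, and let $\gain(e)$ be the total weight of those that $e$ releases.

\paragraph*{The two kinds of steps.}
The iteration ends with one of the following.
\begin{itemize}
\item \emph{Buying.} If some edge satisfies $\gain(e)\ge(1-\epsilon)\,w(S)\,c_e/\beta$, add it to $P$ and remove from $S$ all the terminals that it releases.
\item \emph{Growing.} Otherwise, raise $y_{M_t}$ at rate $w_t$ for all $t\in S$ simultaneously. For each edge that $t$ pays for, raise its level-$d_t$ load at the same rate. Stop as soon as one of these loads, say the level-$\ell$ load of $e$, equals $c_e$, and append $e$ to $F_\ell$. Steps of duration zero are allowed.
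\end{itemize}

\paragraph*{Pruning.}
After the last iteration, let $\cR_\ell$ be the family of tight sets of level $\ell$ with no guard in $S$. It is $T$-intersecting, and by \eqref{eq:inv} it is covered by $F_\ell\cup P$. Apply reverse deletion to $F_\ell$ to obtain $J_\ell$. Buy $P\cup J_1\cup\dots\cup J_K$, and apply Lemma~\ref{lem:lower} with the final set $S$. The new potential is at most $w(S)+\Psi/\lambda\le2\Psi/\lambda$.

\subsection{Correctness}

A growing step clearly preserves \eqref{eq:inv}. The next lemma shows that a buying step may remove \emph{all} the released terminals, which is why no factor $2$ is lost.

\begin{lemma}
A buying step preserves \eqref{eq:inv}.
\end{lemma}
\begin{proof}
Let $A$ be a set of level $\ell$ that is still exposed after $e$ is added to $P$. Before the step, $A$ had a guard $t\in S$. Suppose that $e$ releases $t$. By (O2), $a(e)$ is the tail $u$ of $e$. Since $M_t\subseteq A$, the head of $e$ lies in $A$. But $e$ does not enter $A$, so $u\in A$, and in particular $u$ is a terminal. By (O1), $\own_\ell(u)$ is a guard of $A$. By definition, $e$ does not release this terminal, so it stays in $S$.
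\end{proof}

In a growing step, no edge qualifies for buying, so $\sum_ez_e\gain(e)\le(1-\epsilon)w(S)$. On the other hand,
\[
w(S)\le\sum_{t\in S}w_t\,z(\delta(M_t))=\sum_ez_e\bigl(\gain(e)+\rate(e)\bigr).
\]
Therefore
\begin{equation}
\label{eq:rate}
\sum_ez_e\rate(e)\ge\epsilon\,w(S)>0 .
\end{equation}
In particular, some load is rising, so the step ends. Each step removes a terminal from $S$ or appends a new edge to a list, so there are at most $q+K|E|$ steps. Their durations are integer combinations of the numbers $c_e/\lambda^\ell$. Thus the round takes polynomial time.

\subsection{Cost Analysis}

An edge $e$ is added to $P$ only if
\[
c_e\le\frac{\beta}{1-\epsilon}\cdot\frac{\gain(e)}{w(S)}.
\]
For the last such edge, $\gain(e)/w(S)\le1$. For each earlier one, this fraction is at most the decrease of $\ln w(S)$ in its step. These decreases all take place while $\Psi/\lambda<w(S)\le\Psi$. Hence
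\begin{equation}
\label{eq:P}
c(P)\le\frac{1+\ln\lambda}{1-\epsilon}\,\beta .
\end{equation}

Let $Y$ be the final sum of all variables $y_M$. During a growing step this sum rises at rate $w(S)$, and the $K$ loads of an edge $e$ together rise at rate $\rate(e)$. No load exceeds $c_e$. Integrating \eqref{eq:rate} over all growing steps gives
\begin{equation}
\label{eq:Y}
Y\le\frac1\epsilon\sum_ez_e\,Kc_e\le\frac{K\beta}{\epsilon}.
\end{equation}
It remains to compare the cost of the sets $J_\ell$ with $Y$.

\begin{lemma}[Few Surviving Edges are Paid For]
\label{lem:count}
Fix a growing step and a level $\ell$. Let $S_\ell$ be the set of terminals of label $\ell$ that are in $S$ during this step. Then the terminals of $S_\ell$ pay for at most $3|S_\ell|$ edges of $J_\ell$ in this step.
\end{lemma}
\begin{proof}
Moats and owners refer to the fixed step, and $P$ denotes the final set. Let $\cG$ consist of the members of $\cR_\ell$ that are exposed during the step. It is $T$-intersecting and is covered by $J_\ell\cup P$.

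Let $g\in J_\ell$ be paid for by $t_g=\own_\ell(a(g))$. At this point $g$ is not yet in $F_\ell$, so its witness from the reverse deletion belongs to $\cG$. We may therefore choose an inclusion-minimal set $W_g\in\cG$ among those for which $g$ is the only entering edge of $J_\ell\cup P$.

First consider the edges $g$ with $t_g\in W_g$. For these, $M_{t_g}\subseteq W_g$. If two of them had the same $t_g$, both heads would lie in both sets, contradicting Lemma~\ref{lem:witness}(iii). So there are at most $|S_\ell|$ such edges.

Next consider the edges $g$ with $t_g\notin W_g$. By (O1) we have $a(g)\notin W_g$, so $a(g)$ is the tail of $g$. Suppose that $g\neq g'$ are two such edges and that $W_g$ and $W_{g'}$ share a terminal. Order them as in Lemma~\ref{lem:witness}. Part (i) and the minimality of $W_g$ give $W_g\subseteq W_{g'}$. Part (ii) and (O1) give $t_g\in W_{g'}\setminus W_g$.

It follows that the sets $W_g\cap S_\ell$, over the edges of this second kind, are pairwise disjoint or strictly nested. They are nonempty by \eqref{eq:inv}. A laminar family of distinct nonempty subsets of $S_\ell$ has at most $2|S_\ell|$ members, which proves the lemma.
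\end{proof}

The cost of an edge of $J_\ell$ equals its final level-$\ell$ load. By Lemma~\ref{lem:count}, in each growing step these loads rise at a total rate of at most $3\lambda^\ell|S_\ell|=3w(S_\ell)$. Summing over the levels and the steps gives $\sum_\ell c(J_\ell)\le3Y$. With \eqref{eq:P} and \eqref{eq:Y}, this proves Lemma~\ref{lem:fine}.

\section{Conclusion and Open Problems}

We have shown that $k$-DST on quasi-bipartite graphs can be approximated within $O(\log q)$ for every $k$, and within $(1+o(1))\ln q$ for $k=q^{o(1)}$. In terms of approximability, fault tolerance on these graphs thus costs at most a constant factor more than Set Cover.

We have not determined the leading constant when $k=q^{\Omega(1)}$. In that range the coarse rounds may contribute a constant multiple of $\log q$. To obtain $(1+o(1))\ln q$ for all $k$, it would suffice to reduce the maximum deficiency to $q^{o(1)}$ at cost $o(\log q)\cdot\LP$. Another question is whether our bounds extend to the class of Friggstad and Sun \cite{FS}, who proved a logarithmic integrality gap for $k=1$ on a generalization of quasi-bipartite graphs.

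\end{document}
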